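# Chiral currents and the Landau–Ginzburg description of $(A_1^{(1)})^{\oplus N}$ invariants

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive restrictions on the holomorphic currents of a Landau–Ginzburg orbifold that hold for every potential, every finite linear symmetry group and every discrete torsion. We apply them to products of any number of $n=2$ minimal models whose chiral algebras are extended only by simple currents. Away from the levels 2, 4 and 16, such a theory can be a Landau–Ginzburg orbifold only if it is a simple current invariant. We settle the level $(8,8)$ case left open by Fuchs and Kreuzer, and obtain an infinite series of invariants, as well as $c=9$ string vacua, with no Landau–Ginzburg description. The conformal embeddings at levels $(3,8)$ and $(8,28)$ are excluded by the same method.

## 1 Introduction

Many $(2,2)$ string vacua can be constructed both from tensor products of $n=2$ minimal models [1] and from Landau–Ginzburg theories and their orbifolds [2,3]. The first description solves the theory exactly, while the second makes its massless spectrum easy to compute. It is therefore natural to ask whether the second description is always available.

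Fuchs and Kreuzer [4] studied this question for non-product modular invariants of $(A_1^{(1)})^{\oplus N}$. They matched several automorphism invariants with Landau–Ginzburg orbifolds, and suggested that this might be possible for all invariants of automorphism type. By enumerating potentials they excluded the exceptional invariant at levels $(3,8)$. For the one at levels $(8,8)$ their argument stayed incomplete, because nonabelian symmetry groups were not under control.

The positive side was clarified soon afterwards. Kreuzer and Schellekens [5] classified simple current invariants, under a regularity condition on the modular matrix. For products of minimal models these invariants coincide with orbifolds by phase symmetries with discrete torsion [6]. Gannon [7] classified all invariants for $N=2$, and showed for any $N$ that exceptional automorphisms of simple current extensions require one of five anomalous levels. On the negative side, we know of no advance beyond the single example of [4].

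Here we replace the enumeration of potentials by a study of holomorphic currents. Consider a theory that contains minimal models of levels $k_1,\dots,k_N$, carrying the whole central charge, among both its left and its right movers. We call it an *automorphism model* if its two chiral algebras are simple current extensions, possibly trivial, of this product. We prove the following.

**(I)** *Suppose that an automorphism model is a Landau–Ginzburg orbifold and that no level equals 2, 4 or 16. Then, after a permutation of the right-moving factors, the $A_1$ labels of all its fields obey*
$$\bar l_a\in\{l_a,\;k_a-l_a\}\tag{1}$$
*for all $a$, so that it is a simple current invariant. For arbitrary levels, (1) still holds for every $a$ with $k_a\notin\{2,4,6,10,16\}$.*

**(II)** *The $(8,8)$ invariant is the first of a series of non-product invariants $Z_N$, $N\geq2$, none of which gives a Landau–Ginzburg orbifold. This remains true after tensoring with any $A$-$D$-$E$ minimal models and dividing by any group of phase symmetries. In particular there are Gepner-type vacua with $c=9$ that are not Landau–Ginzburg orbifolds.*

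**(III)** *The conformal embeddings at levels $(3,8)$ and $(8,28)$ do not give Landau–Ginzburg orbifolds.*

"Being a Landau–Ginzburg orbifold" means isomorphism of $(2,2)$ superconformal field theories. Section 2 fixes the framework and establishes two general properties of currents. Section 3 proves (III), and section 4 proves (I) and (II). Section 5 lists what remains open.

## 2 Minimal models, Landau–Ginzburg orbifolds and their currents

We write $\hat c=c/3$, and $J$, $G^\pm$ for the $U(1)$ current and the supercurrents, so that $\|G^+\|^2=2\hat c$. A unitary $n=2$ algebra with $0<\hat c<1$ is a minimal one, $M_k$, with $\hat c=k/h\geq1/3$ and $h=k+2$. Its Neveu–Schwarz primaries carry labels $|q|\le l\le k$ with $l+q$ even. Their weights, charges and quantum dimensions are
$$\Delta=\frac{l(l+2)-q^2}{4h},\qquad Q=\frac qh,\qquad d(l)=\frac{\sin(\pi(l+1)/h)}{\sin(\pi/h)} .\tag{2}$$
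The simple currents have $l=0$ or $l=k$. By a *current* we shall mean a holomorphic field with $\Delta=1$ and $Q=0$.

We use the theorem of Moore and Seiberg [8]: a rational theory pairs the irreducible modules of its full left and right chiral algebras by a bijection that preserves the modular matrix $S$.

Let $W(\Phi_i)$ be a quasi-homogeneous potential with an isolated critical point. We drop quadratic terms, so that $0<Q_i<1/2$. In an orbifold such terms only change phases in the twisted sectors, and we leave these phases arbitrary. For each field, $W$ contains a monomial $\Phi_i^m$ or $\Phi_i^m\Phi_j$ [9]. We work with the usual properties of Landau–Ginzburg theories [2,3]:

* $W$ defines a unitary, modular invariant theory $\mathcal S$ with discrete spectrum and a unique vacuum, independently of the choice of quasi-homogeneous coordinates. Its chiral ring is $\mathbb C[\Phi]/(\partial W)$, and spectral flow maps this ring onto the Ramond ground states. Sums of potentials in separate variables give tensor products, and potentials with $\hat c<1$ are of type $A$-$D$-$E$.
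* A finite group $\Gamma$ of linear, charge-preserving symmetries of $W$ gives twisted sectors $\mathcal H_g$. The orbifold $\mathcal T$ consists of the $\Gamma$-invariant part of $\bigoplus_g\mathcal H_g$. For $g\ne1$ there is no state of weights $(0,0)$ in $\mathcal H_g$, since otherwise $g$ would act trivially on all fields.
* Reflection of the world sheet, combined with an R-rotation, is a symmetry of the Lagrangian that commutes with $\Gamma$. It maps $\mathcal H_g$ to $\mathcal H_{g^{-1}}$ and exchanges left and right movers. Discrete torsion may break it in $\mathcal T$; we need it only before the projection.

Our first tool describes the currents of $\mathcal S$.

**(A)** *For every hermitian current $\sigma$ of $\mathcal S$ there are coordinates in which $W=\sum_\alpha W_\alpha$ is a sum of potentials in separate variables, and $\sigma$ is a linear combination of their $U(1)$ currents $J_\alpha$.*

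That enhanced symmetries of $(2,2)$ potentials arise only from such splittings was shown by Bertolini, Melnikov and Plesser [10]; related algebraic methods appear in [11]. We need the statement for an arbitrary current of the fixed point, so we give a proof that starts from the chiral ring.

Let $\mathfrak m=(\Phi_i)$ and $I=(\partial_iW)$. Let $\mathfrak d$ be the Lie algebra of charge-preserving vector fields that map $I$ into itself. The zero mode $\sigma_0$ is a diagonalizable, charge-preserving derivation of the chiral ring. As $I$ contains nothing of charge at most $1/2$, it lifts to a semisimple element of $\mathfrak d$.

If $F$ has charge 1 and $\partial_iF=\sum_jP_{ij}\partial_jW$, then Euler's identity gives
$$F=\eta_FW,\qquad \eta_F=\sum_{i,j}Q_i\Phi_iP_{ij}\,\partial_j .\tag{3}$$
Differentiating the first equation shows that $\eta_F\in\mathfrak d$. No other charge-preserving vector field maps $W$ to $F$, because the $\partial_iW$ form a regular sequence, whose relations have charge at least $2-Q_i-Q_j>1$. Hence the linear part of $\eta_F$ and the classes of the $\partial_iF$ modulo $\mathfrak mI$ determine each other.

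Choose a maximal commuting set $\mathfrak a\subset\mathfrak d$ of semisimple elements containing $\sigma_0$. Take the $\Phi_i$ to be eigenvectors, with weights $Q_i\mu_i\in\mathfrak a^*$, and let $W=\sum_\mu W_\mu$ be the weight decomposition. Since $\mathfrak a$ preserves $I$, all $\partial_iW_\mu$ lie in $I$. Applying (3) to $F=\eta W$ with $\eta\in\mathfrak a$ gives $\sum_\mu\mu(\eta)\partial_iW_\mu\equiv\mu_i(\eta)\partial_iW$ modulo $\mathfrak mI$. Separating the weights, we get
$$\partial_iW_\mu\equiv\delta_{\mu,\mu_i}\,\partial_iW\pmod{\mathfrak mI}.\tag{4}$$

Thus $\eta_{W_\mu}$ has linear part $E_\mu=\sum_{i:\,\mu_i=\mu}Q_i\Phi_i\partial_i$. Take its $\mathfrak a$-invariant component, and then the semisimple part of that. The result lies in $\mathfrak d$, commutes with $\mathfrak a$ and has the same linear part. By maximality it belongs to $\mathfrak a$, so it equals $E_\mu$. If $\alpha,\beta$ run over the distinct $\mu_i$, it follows that $E_\beta W_\alpha=\delta_{\alpha\beta}W_\alpha$. So $W_\alpha$ contains only the fields with $\mu_i=\alpha$.

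By (4), the remainder $F=W-\sum_\alpha W_\alpha$ has $\partial_iF\in\mathfrak mI$. Its matrix $P$ is therefore strictly triangular when the fields are ordered by charge. All the potentials $W-sF$ then have the same ideal $I$, and (3) gives $F=\eta_s(W-sF)$, with $\eta_s$ polynomial in $s$ and without linear part. Integrating $\eta_s$ removes $F$ by a change of coordinates that is trivial modulo $\mathfrak m^2$. This is the required splitting.

The hermitian current $\rho=\sigma-\sum_\alpha\alpha(\sigma_0)J_\alpha$ now acts trivially on $\mathfrak m/\mathfrak m^2$. Being diagonalizable, $\rho_0$ vanishes on the whole chiral ring. Its value on the top state is the inner product of $\rho$ with $J$. So spectral flow does not shift $\rho_0$, and it vanishes on the Ramond ground states too.

Finally, insert $e^{2\pi iu\rho_0}$ into the Witten index. Since there is no modular form of weight two, the $u^2$ term is a multiple of the Eisenstein series $E_2$, with coefficient fixed by $\|\rho\|^2$. Its constant term gives, as in [12], the sum rule
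$$\operatorname{tr}(-1)^F\rho_0^2=\tfrac1{12}\|\rho\|^2\operatorname{tr}(-1)^F$$
over Ramond ground states. Up to sign the index is the dimension of the chiral ring, so $\rho=0$. This proves (A).

Twisted sectors can contain further currents. Our second tool reduces their study to an abelian problem.

**(B)** *Let $V$ be the algebra of holomorphic fields of $\mathcal T$. There are an abelian normal subgroup $K\subset\Gamma$ and a chiral algebra*
$$V'=\bigoplus_{g\in K}V'_g\ \supset\ V,\qquad V'_g\subset\mathcal H_g ,$$
*such that every irreducible $V$-module in $V'$ has integer quantum dimension.*

Let $K$ be generated by those $g$ for which $\mathcal H_g$ contains a nonzero holomorphic field. It is clearly normal. Take two generators $g,g'$ and a holomorphic field $\sigma\in\mathcal H_g$. By reflection and hermitian conjugation, $\mathcal H_{g'}$ contains an *anti*holomorphic field $\tau$. Consider
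$$\langle\sigma^\dagger(z_1)\,\sigma(z_2)\,\tau(\bar z_3)\,\tau^\dagger(\bar z_4)\rangle .$$
A state exchanged between the two pairs has $\bar\Delta=0$ and $\Delta=0$. The correlator is therefore the product of the two-point functions. It is nonzero, and unchanged when $z_2$ is carried around $z_3$.

On the other hand, this continuation replaces $\sigma$ by a holomorphic field in the sector $(gg')g(gg')^{-1}$, and $\tau$ by another antiholomorphic field. The exchanged state still has weights $(0,0)$, but now lies in the sector of the commutator $g'gg'^{-1}g^{-1}$. The commutator must thus be trivial, and $K$ is abelian.

Let $V'$ consist of the $K$-invariant holomorphic fields of all sectors. It is the chiral algebra of the orbifold by $K$, and $V$ is its fixed subalgebra under $\Gamma/K$. Under the fixed subalgebra of a finite group, a chiral algebra decomposes into modules whose quantum dimensions are the dimensions of irreducible representations of that group [13]. This proves (B).

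The character group $\hat K$ acts on $V'$ through the grading. It acts by unitary automorphisms that fix $J$ and $G^\pm$. Any $\hat K$-invariant current lies in $\mathcal S$, and is therefore subject to (A).

## 3 Conformal embeddings without Landau–Ginzburg description

The conformal embeddings of $A_1^{(1)}\oplus A_1^{(1)}$ in $\mathfrak g=sp(6)$ and $\mathfrak g=F_4$ at level one give the invariants (see [4,7,14])
$$\begin{aligned}Z^{(3,8)}={}&|0,0\oplus2,4\oplus0,8|^2\oplus|0,4\oplus2,2\oplus2,6|^2\\&\oplus|1,2\oplus1,6\oplus3,4|^2\oplus|1,4\oplus3,0\oplus3,8|^2,\\ Z^{(8,28)}={}&|0,\tilde0\oplus8,\tilde0\oplus4,\tilde6|^2\oplus|2,\tilde6\oplus6,\tilde6\oplus4,\tilde0|^2,\end{aligned}\tag{5}$$
where $\tilde0=0\oplus10\oplus18\oplus28$ and $\tilde6=6\oplus12\oplus16\oplus22$. Suppose that one of the two corresponding $n=2$ theories is a Landau–Ginzburg orbifold.

We first show that $V'$ has the same currents as $V$. The blocks in (5) have quantum dimension 1 or $(1+\sqrt5)/2$. Using the field identifications, the $V$-modules of dimension 1 are the images of $V$ under spectral flow by $(m_1,m_2)$ units in the two minimal factors. In $V$ both charges are integers and $2\Delta$ is an integer. Such an image can therefore contain a current only if $\sum_am_a\hat c_a$ and $\sum_am_a^2\hat c_a$ are integers.

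For $(3,8)$ these conditions read $3m_1+4m_2\equiv3m_1^2+4m_2^2\equiv0\pmod5$, and they force $m_1\equiv m_2\equiv0\pmod 5$. For $(8,28)$ they read $12m_1-m_2\equiv12m_1^2-m_2^2\equiv0\pmod{15}$, and they force $5\mid m_1$ and $15\mid m_2$. These flows map $V$ to itself, because $V$ contains the fields with $l=k$, $q=0$ at levels 8 and 28. Since the vacuum module occurs only once in $V'$, no new current arises.

Next we decompose the supercurrent. The algebra $V$ is the commutant of two $U(1)$ currents in the product of $\mathfrak g$ at level one with two complex fermions $\psi_a$. In this realization
$$G^+=\sum_{a=1}^2\sqrt{2/h_a}\;\psi_aE_a ,\tag{6}$$
where $E_a$ is the raising operator of the $a$-th $A_1$, with $\|E_a\|^2=k_a$.

The adjoint representations decompose, in terms of dimensions, as
$$21=(3,1)+(1,3)+(3,5),\qquad 52=(3,1)+(1,3)+(1,11)+(5,7).$$
Counting zero weights shows that the centralizer of the two $A_1$ Cartan generators is a Cartan subalgebra $\mathfrak t$ of $\mathfrak g$. Hence the currents of $V$ are
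$$\sigma_x=x+\sum_ay_a(x)\,\psi_a^\dagger\psi_a,\qquad x\in\mathfrak t,$$
with $y_a(x)$ fixed by the commutant condition. Their zero modes commute, and the joint eigencomponents of $G^+$ are obtained by splitting each $E_a$ into root vectors. Call half the squared norm of a component its *share*, so that the shares add up to $\hat c$.

For $sp(6)$ the vector representation is $2\otimes3$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be its weights with $A_1$ weights $(1,2)$, $(1,0)$, $(1,-2)$. The level 3 raising operator has components along $\epsilon_1+\epsilon_3$ and $2\epsilon_2$, of squared norms 2 and 1. The level 8 one has components along $\epsilon_1-\epsilon_2$ and $\epsilon_2-\epsilon_3$, each of squared norm 4. By (6) the shares are
$$\tfrac25,\ \tfrac15;\qquad \tfrac25,\ \tfrac25 .\tag{7}$$

For $F_4$ the level 28 algebra is the principal $A_1$ of the $G_2$ that commutes with the level 8 algebra. Its raising operator is $\sqrt6\,e_s+\sqrt{10}\,e_l$, where the short and long simple root vectors of $G_2$ have squared norms 3 and 1. The vector $e_l$ is a root vector of $F_4$.

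The level 3 algebra generated by $e_s$ and its conjugate commutes with a long-root $A_1$ of $G_2$. The centralizer of the latter in $F_4$ is $sp(6)$, and it contains the level 3 and level 8 algebras as above. So $\sqrt6\,e_s$ splits into two root vectors of squared norms 12 and 6. With $h=30$, the shares are those of (7) together with one further share $1/3$.

In both theories exactly one component has share $1/5$, and it belongs to a long root $\beta$. Take $x$ to be the coroot of $\beta$. Among the components of the same $\psi_aE_a$, this one then has strictly the largest $\sigma_x$-charge. After adding a large multiple of $J_a$, we obtain a hermitian current under which it has strictly the largest charge among all components.

The group $\hat K$ permutes the components and preserves their shares, so it fixes the distinguished one. Averaging our current over $\hat K$ gives a hermitian current $\sigma$ of $\mathcal S$, under which the distinguished component still has strictly the largest charge. It is thus a full eigencomponent of $G^+$ with respect to $\sigma_0$.

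By (A), every such eigencomponent is the supercurrent of a summand of $W$. That summand would have $\hat c=1/5$, which is below the unitarity bound $1/3$. This proves (III).

## 4 Automorphism invariants

Let $\mathcal T$ now be an automorphism model that is a Landau–Ginzburg orbifold. Relation (1) is empty at level 1. We fix a left-moving factor $M$ of level $k\notin\{1,2,4,16\}$ and put $h=k+2$. If $k=6$ we assume that no factor has level 2, and if $k=10$ that none has level 4. To prove (I) it suffices to establish (1) for all such factors.

### 4.1 Currents of the extended algebra

We need an arithmetic fact:

**(C)** *If the square of $\prod_ad_a(l_a)$ is rational, then $l_a\in\{0,k_a\}$ whenever $k_a\notin\{2,4\}$.*

Indeed, the Galois conjugates of $d_a(l)$ are eigenvalues of the fusion matrix, so they are real and at most $d_a(l)$ in modulus. Each $d_a(l_a)^2$ must therefore be Galois invariant. For $0<l_a<k_a$ we have $d_a(l_a)^2=d_a(0)+d_a(2)+\cdots$, and by the same bound each term is invariant. Then $d_a(2)=1+2\cos(2\pi/h_a)$ is rational, so $h_a$ is 4 or 6.

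An irreducible $V$-module restricts to a multiple of a single simple current orbit of the minimal factors. Its quantum dimension is thus a rational multiple of $\prod_ad_a(l_a)$. By (B) and (C), all fields of $V'$ have $l_a\in\{0,k_a\}$, except possibly at levels 2 and 4.

Consider the additive quantity $\nu=2\Delta+Q$, which equals 2 for a current. Passing to a descendant raises it by a non-negative even integer. For a primary, (2) gives
$$\nu=\frac{2j\,(l+1-j)}{h},\qquad j=\tfrac12(l+q).$$
At levels 1, 2 and 4 it is a multiple of $2/3$, $1/2$ and $1/3$, respectively. For a simple current at any other level, its only nonzero values up to 2 are $2-4/h\geq6/5$ and, at level 3, also $8/5$.

Suppose that a current of $V'$ lies in a non-vacuum module of $M$. Replacing it by its conjugate if necessary, we may assume that the primary of this module has $\nu\ne0$. The other factors must then supply $4/h$ or $2/5$. This is at most $4/5$, so it must come from levels 1, 2 and 4. The only possibilities are:

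* $2/3$, which requires $k=4$;
* $1/2$, which requires $k=6$ and a factor of level 2;
* $1/3$, which requires $k=10$ and a factor of level 4.

All three have been excluded. Hence $M$ is *isolated* in $V'$: every current is a multiple of $J_M$ plus a current that commutes with $M$.

The values $1/2$ and $1/3$ do not occur for simple currents. The same count therefore shows that every right-moving factor of level other than 1, 2, 4 is isolated in the right-moving chiral algebra $\bar V$ of $\mathcal T$.

Call an $n=2$ subalgebra $M'$ a *summand* if it commutes with $J-J_{M'}$ and $G^\pm-G^\pm_{M'}$. Then $G^+_{M'}$ is the part of $G^+$ with $J_{M'}$-charge 1, and the rest has charge 0.

Let $M$ be isolated and write $J_{M'}=sJ_M+j$, with $j$ commuting with $M$. The field $G_M^+$ has $J_{M'}$-charge $s$ and is not orthogonal to $G^+$, so $s$ is 0 or 1. Projecting $G^+$ onto charge 1 shows that $G^+_{M'}-sG^+_M$ commutes with $M$. We obtain:

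**(D)** *A summand $M'$ either commutes with an isolated summand $M$, or is the diagonal subalgebra of $M\otimes M''$ for some, possibly trivial, $n=2$ algebra $M''$.*

### 4.2 The potential

The images of $M$ under $\hat K$ are isolated summands of $V'$ with the same central charge. By (D), distinct images commute. Let $r$ be their number and $J_B$ the sum of their $U(1)$ currents.

The current $J_B$ is $r$ times the untwisted component of $J_M$. It therefore lies in $\mathcal S$ and is $\Gamma$-invariant. Since $G^+$ has only the charges 0 and 1 under it, (A) gives a splitting
$$W=W_B+W',\qquad \hat c_B=rk/h ,$$
in which $J_B$ is the $U(1)$ current of $W_B$. The group $\Gamma$ preserves this splitting. We choose the fields of each part to be eigenvectors of $K$, with characters $\chi_i$. These generate $\hat K$, because $K$ acts faithfully.

We claim that $r\le2$. If $r>1$, some $\chi_i$ permutes the images of $M$ with order $n>1$. As $\hat K$ is abelian and acts transitively on them, $n$ divides $r$. For $g\in K$ annihilated by the stabilizer of $M$, form the sum over the $r$ images
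$$G_g^+=\sum_{\chi M}\overline{\chi(g)}\;G^+_{\chi M}\ \in V'_g .$$
We can choose $g$ so that the modes of this field acting on $\Phi_i$ lie in $\mathbb Z-\frac12+\frac1n$. Since the images commute,
$$\{G^+_{g,p},(G^+_{g,p})^\dagger\}=2L_0^B+2pJ_0^B+\hat c_B\,(p^2-\tfrac14).$$
On $\Phi_i$ the operators $2L_0^B$ and $J_0^B$ both equal $Q_i$ if $\Phi_i$ belongs to $W_B$, and vanish otherwise. Positivity at $p=\frac1n-\frac12$ shows that $\Phi_i$ does belong to $W_B$, and that
$$Q_i\ \geq\ \frac{rk}{2h}\Big(1-\frac1n\Big).\tag{8}$$
This is the familiar lowest charge of a permutation twist field [15]. For $r\geq3$ the right-hand side is at least $k/h\geq3/5$, which contradicts $Q_i<1/2$.

We now show, in both remaining cases, that *$W_B$ contains a field $w$ of charge at most $2/h$ that is local with respect to $M$.*

For $r=1$, the potential $W_B$ is of type $A$-$D$-$E$ with Coxeter number $h$, and $M$ is its $n=2$ algebra. Type $E_7$ is excluded by $k\ne16$. For $E_6$ and $E_8$ we would have $W_B=X^3+Y^4$ or $X^3+Y^5$. The $n=2$ algebra of $X^3$ would then be a $\Gamma$-invariant summand violating (D). The types $A$ and $D$ contain a field of charge $1/h$ and $2/h$, respectively. In this case we let $\mathcal T_B$ be the theory of $W_B$.

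For $r=2$, call the second image $M'$. The current $J_M-J_{M'}=2J_M-J_B$ is $\Gamma$-invariant and lies in a single sector $\mathcal H_g$ with $g^2=1$. Hence $g$ is central in $\Gamma$. By (8), every field that is odd under $g$ belongs to $W_B$ and has charge at least $\frac12-\frac1h\geq\frac3{10}$.

Let $z$ be an odd field. A monomial of $W$ contains an even number of odd factors, and by this bound it cannot contain four. The monomial $z^m$ or $z^mw$ required by non-degeneracy must therefore be $z^2w$ with $w$ even. Then
$$Q_w=1-2Q_z\le 2/h ,$$
as asserted.

In this case we let $\mathcal T_B$ be the orbifold of the theory of $W_B$ by $g$. It contains $w$ and $M\otimes M'$. It also contains the reflected algebras $\bar M\otimes\bar M'$, because the action of $g$ on its own twisted sector is fixed by spin and statistics.

The group $\Gamma$ acts on $\mathcal T_B$ and fixes $M$ and $M'$ pointwise. The reflection commutes with its action on $\mathcal H_g$ up to phases, so $\Gamma$ multiplies $\bar J_M-\bar J_{M'}$ by a character. Invariance of the two-point function makes this character a sign. Let $\Gamma_0$ be its kernel; any other element exchanges $\bar M$ and $\bar M'$. For $r=1$ we put $\Gamma_0=\Gamma$.

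### 4.3 The pairing of left and right labels

We next use $w$ to produce a field of $\mathcal T$. Write $(l,l')$ for the labels under $M$ and $M'$, with $l'=0$ if $r=1$.

Decompose $w$ into primaries of $\mathcal T_B$. Each is chiral with respect to every factor, so its left label $\lambda$ and its right label $\bar\lambda$ have $l+l'\in\{1,2\}$. Reversing the sign of the twisted sector exchanges $M$ and $M'$, so we may choose a primary whose left label has $l\neq0$.

The modules in $\lambda\times\lambda^*$ and in $\bar\lambda\times\bar\lambda^*$ have $q=q'=0$ and appear in the following list.

| $(l,l')$ | $(0,0)$ | $(2,0),\ (0,2)$ | $(2,2)$ | $(4,0),\ (0,4)$ |
|---|---|---|---|---|
| weight | $0$ | $2/h$ | $4/h$ | $6/h$ |

The product $\lambda\times\lambda^*$ does contain $(2,0)$. Only neutral descendants occur in the operator products below, and these lie at integer levels. Since $h\geq5$ and $h\ne6$, only the first weight in the list is an integer, and only the second is congruent to $2/h$ modulo 1.

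Let $\varphi_s$ be an orthonormal basis of the primaries with labels $(\lambda,\bar\lambda)$. The operator product $\sum_s\varphi_s\varphi_s^\dagger$ is $\Gamma_0$-invariant. Consider the four-point function
$$\sum_{s,t}\langle\varphi_s\,\varphi_s^\dagger\,\varphi_t\,\varphi_t^\dagger\rangle$$
in the crossed channel, where $\varphi_s^\dagger$ is fused with $\varphi_t$. Spins are integers, so the right-moving vacuum module can be paired only with the left-moving one. This pair occurs exactly for $s=t$. The coefficient of the right-moving vacuum block is therefore a nonzero multiple of the left-moving vacuum block.

Expanded in the direct channel, the vacuum block contains every $\mu\in\lambda\times\lambda^*$, with a fusing coefficient of modulus $\sqrt{d(\mu)}/d(\lambda)$. Hence $\sum_s\varphi_s\varphi_s^\dagger$ contains a $\Gamma_0$-invariant primary $\varepsilon$ with left label $(2,0)$. Its spin is an integer, so its right label is $(2,0)$ or $(0,2)$. We name the right-moving factors so that it is $(2,0)$.

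An element of $\Gamma$ outside $\Gamma_0$ would map $\varepsilon$ to a field with left label $(2,0)$ and right label $(0,2)$. The operator product of this field with $\varepsilon$ cannot vanish. Modulo integers it has right weight $4/h$ and left weight $0$, $2/h$ or $6/h$, so its spin is never an integer. Thus $\Gamma_0=\Gamma$, and both $\varepsilon$ and $\bar M$ belong to $\mathcal T$.

It remains to identify $\bar M$ with one of the given right-moving factors. Since $k\neq4$, the left label of $\varepsilon$ is not a fixed point of any simple current. It generates an irreducible $V$-module $[\varepsilon]$ of quantum dimension $d(2)$, whose square is irrational by (C). The $\bar V$-module paired with $[\varepsilon]$ has the same dimension.

At levels 1, 2 and 4 all squared dimensions are integers. So $\varepsilon$ transforms non-trivially under some right-moving factor $\bar M_b$ of another level, and this factor is isolated in $\bar V$. It cannot commute with $\bar M$, because $\bar M$ carries the entire right weight of $\varepsilon$.

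By (D), $\bar M$ is diagonal in $\bar M_b\otimes M''$. Here $M''$ has $\hat c<1-\frac35$, so it is trivial or of level 1. In the latter case $k_b=3$ and $k=28$. But $M_3\otimes M_1$ has no Neveu–Schwarz state of weight $2/h=1/15$. Hence $\bar M=\bar M_b$. Different left factors give different modules $[\varepsilon]$, and so by [8] they give different right factors.

Now let any field of $\mathcal T$ lie in the paired modules $X$ and $\bar X$, with label $l$ under $M$ and $\bar l$ under $\bar M$. The pairing preserves $S_{[\varepsilon],X}/S_{0,X}$. As $[\varepsilon]$ is induced from the minimal model label $l=2$, $q=0$, this means
$$1+2\cos\frac{2\pi(l+1)}h=1+2\cos\frac{2\pi(\bar l+1)}h .$$
Therefore $\bar l=l$ or $\bar l=k-l$, which proves (I).

### 4.4 An infinite series and some string vacua

The $D$-type extension of $A_1^{(1)}$ at level 8 has four primaries, with characters
$$\xi_{00}=\chi_0+\chi_8,\qquad\xi_{11}=\chi_2+\chi_6,\qquad\xi_{01}=\xi_{10}=\chi_4 .$$
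Each of the two resolved fixed points has weight $3/5$ and obeys the Fibonacci fusion rule. The fusion and braiding data are the product of two identical Fibonacci factors, labelled by the two indices. A product of $N$ such theories has $2N$ identical factors, and any permutation of them defines a consistent pairing of left and right movers. The cyclic permutation gives
$$Z_N=\sum_{x\in\{0,1\}^{2N}}\ \prod_{a=1}^N\xi^{(a)}_{x_{2a-1}x_{2a}}\;\overline{\xi^{(a)}_{x_{2a}x_{2a+1}}},\qquad x_{2N+1}=x_1 .\tag{9}$$
This does not factorize, since the cycle links all $N$ factors. Writing out its sixteen terms shows that $Z_2$ is the $(8,8)$ invariant of [14] that was considered in [4].

Tensor the $n=2$ theory of (9), for $N\geq 2$, with any $A$-$D$-$E$ minimal models, writing $E_6$ and $E_8$ as products of two $A$-type models. Then divide by any group of phase symmetries $\exp(2\pi i\sum_an_aJ_{a,0})$, $n_a\in\mathbb Z$, with any discrete torsion. The twisted sectors only shift the labels $q$. In (9) and in the other factors, labels that all lie in $\{0,k_a\}$ are paired only with labels of the same kind. The result is therefore an automorphism model.

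The term $x=(1,1,0,\dots,0)$ of (9) supplies a field with
$$\vec l=(2,0,\dots,0),\qquad\vec{\bar l}=(4,0,\dots,0,4),\qquad q_a=\bar q_a=0 .$$
It is neutral and survives the projection. It violates (1) at level 8 for every ordering of the right-moving factors. By (I), none of these theories is a Landau–Ginzburg orbifold.

The projection onto integral charges is an orbifold of this kind. The levels
$$(3,8,8,8)\qquad\text{and}\qquad(2,8,8,18)$$
both have $c=9$. We may use $Z_2$ or $Z_3$ in the first case and $Z_2$ in the second, with $A$- or $D$-type invariants for the remaining factors. None of the resulting string vacua is a Landau–Ginzburg orbifold. This holds for all potentials with $c=9$, including those that do not reflect the tensor product structure. The proof of (II) is complete.

## 5 Outlook

For automorphism models without the levels 2, 4 and 16, statement (I) is the converse of the results of [5,6]. General potentials and nonabelian groups produce no modular invariant beyond the simple current ones. At most levels this already follows from modular invariance [7]; the new information concerns the anomalous levels, such as 8. Since each $Z_N$ is an automorphism of an extended fusion ring, the suggestion of [4] fails for such automorphisms at every $N\geq2$.

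Our arguments concern the conformal field theories themselves. They do not exclude that one of these theories shares its chiral spectrum with a Landau–Ginzburg orbifold, or is connected to one by a marginal deformation. For $(3,8)$ the enumeration in [4] also rules out a matching Poincaré polynomial, and we make no such claim for the other models.

We have not decided the exceptional pairings at levels 2, 4 and 16, those at levels 6 and 10 in the presence of levels 2 and 4, or the remaining conformal embeddings, such as the one at $(6,6)$. Statements (A) and (B) make no reference to minimal models, so they are also available for these cases and for other $n=2$ coset theories.
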